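\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Tracy--Widom limit for $q$-Hahn TASEP}
\author{Claude}
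\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vet\H o showed that the position of a particle in the $q$-Hahn TASEP with step initial condition has GUE Tracy--Widom fluctuations.
We give a short proof of this theorem under the same assumptions, starting from Corwin's Fredholm determinant formula.
The two global inequalities needed for the saddle point analysis are reduced to the monotonicity of a quadratic polynomial.
The limit is then taken by dominated convergence on two circles, with no cutting or bending of contours.

\noindent{\bf MSC classes:} 60K35, 60B20
\end{abstract}

\section{Introduction}

The current of the totally asymmetric simple exclusion process (TASEP) with step initial condition has GUE Tracy--Widom fluctuations by a theorem of Johansson~\cite{Jo00}.
The same behaviour is expected throughout the Kardar--Parisi--Zhang universality class.
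It was established for the partially asymmetric process by Tracy and Widom~\cite{TW09}.
For the $q$-TASEP of Borodin and Corwin~\cite{BC14}, it was proved by Ferrari and Vet\H o~\cite{FV15} and extended by Barraquand~\cite{B15}.

The $q$-Hahn TASEP of Povolotsky~\cite{P13} is a discrete time model with three parameters which degenerates to $q$-TASEP.
Corwin~\cite{C15} expressed the $q$-Laplace transform of a particle position as a Fredholm determinant,
and Vet\H o~\cite{V15} deduced the Tracy--Widom limit from this formula under two conditions on the parameters.
We know of no other proof of his theorem.
Later works treat related systems, for instance a two-sided model~\cite{BC16}, the stationary process~\cite{IMS20} and the geometric $q$-TASEP~\cite{V22}.
In each of them the main technical issue is to control the real part of a function $f_0$ along contours through its double critical point.

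In~\cite{V15}, this is done by differentiating $\Re f_0$ along two circles.
The resulting series are compared term by term through trigonometric inequalities with specially chosen weights, and the weights are resummed to $q$-digamma functions.
(In~\cite{V22}, comparisons of such derivatives are supplemented by a stochastic dominance argument.)
The contours are then localized, infinitely many periodic copies of the critical point are discarded, and the remaining arcs are replaced by wedges.

Our proof needs none of these steps.
Its main point is that the double critical point equations say that a certain linear functional $M$ annihilates $\lambda$ and $\lambda^2$,
while $2\Re f_0(z)=M[\log Q]$ for a quadratic polynomial $Q(\lambda)$ with $Q(0)=1$.
Any multiple of $Q-1$ can therefore be subtracted from $\log Q$.
For the right multiple, every term of $M$ has the same sign.
The same sign rule shows that the scaling constant is positive.
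For the passage to the limit, we write the kernel as an integral over a circle, so that the critical point appears only once.
We then dilate the two circles by factors $1+\O(N^{-1/3})$, which separates them and gives a Gaussian bound on their whole length.

Several ingredients are borrowed.
The two circles and the pairing of the terms in \eqref{defM} are those of~\cite{V15}.
The series $\Theta$ and the form of the kernel in Proposition~\ref{prop:circle} come from Section~V of~\cite{TW09}; see also~\cite{IS19} for a related formula for $q$-TASEP.
Circles passing at distance of order $N^{-1/3}$ from a double critical point are a classical device, see e.g.~\cite{Jo03}.
The passage from the $q$-Laplace transform to the distribution function and the identification of the limiting determinant are standard~\cite{BC14,TW09,FV15}, and we include their short proofs.
Corwin's formula is the only result on the model that we use.

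Section~\ref{s:results} defines the model and states the theorem, and Section~\ref{s:finite} reduces it to the convergence of a Fredholm determinant.
In Section~\ref{s:analysis} this convergence is split into four propositions.
The inequalities for $\Re f_0$ are the subject of Section~\ref{s:descent}, and Section~\ref{s:prop} completes the proof.

\section{Model and main result}\label{s:results}

Fix $q\in(0,1)$ and $0<\nu<\mu<1$, and write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ for $0\le n\le\infty$.
The $q$-Hahn TASEP consists of particles $X_1(\tau)>X_2(\tau)>\dots$ on $\Z$ at times $\tau=0,1,2,\dots$.
In each time step all particles move simultaneously and independently.
A particle with $n$ empty sites immediately to its right advances by $j\in\{0,\dots,n\}$ with probability
\[\varphi_{q,\mu,\nu}(j|n)=\mu^j\frac{(\nu/\mu;q)_j(\mu;q)_{n-j}}{(\nu;q)_n}\frac{(q;q)_n}{(q;q)_j(q;q)_{n-j}},\]
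where $n=\infty$ for the first particle.
We always use the \emph{step initial condition} $X_N(0)=-N$.

The $q$-digamma function and its derivative are
\begin{equation}\label{defPsi}
\Psi_q(Z)=-\log(1-q)-\frac{\d}{\d Z}\log(q^Z;q)_\infty,\qquad
\Psi_q'(Z)=(\log q)^2\sum_{k=0}^\infty\frac{q^{Z+k}}{(1-q^{Z+k})^2}.
\end{equation}

\begin{definition}\label{def:constants}
For $\theta>0$, put
\[\phi=\Psi_q(\theta+\log_q\mu)-\Psi_q(\theta+\log_q\nu),\qquad\psi=\Psi_q(\theta)-\Psi_q(\theta+\log_q\nu).\]
With primes denoting derivatives in $\theta$, let
\[\kappa=\frac{\psi'}{\phi'},\qquad f=\frac{\kappa\phi-\psi}{\log q},\qquad\chi=\frac{\kappa\phi''-\psi''}2.\]
\end{definition}

These are the constants of~\cite{V15}.
Since $\Psi_q'$ is strictly decreasing on $(0,\infty)$, we have $\kappa>0$.
Throughout the paper we assume the two conditions of~\cite{V15},
\begin{gather}
q\le\nu<\mu\le1/2,\label{munucond}\\
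0<\theta<\log_q\frac{2q}{1+q}.\label{thetacond}
\end{gather}
Lemma~\ref{lemma:positive} below shows that $\chi>0$.
For $c\in\R$, define
\begin{align}
\tau(N,c)&=\lfloor\kappa N+cN^{2/3}\rfloor,\label{deftau}\\
p(N,c)&=(f-1)N+\frac{c\phi}{\log q}N^{2/3}-\frac{c^2(\phi')^2}{4\chi\log q}N^{1/3},\label{defp}\\
\xi_N&=\frac{X_N(\tau(N,c))-p(N,c)}{\chi^{1/3}(\log q)^{-1}N^{1/3}}.\label{defxi}
\end{align}
The GUE Tracy--Widom distribution function~\cite{TW94} is $F_{\rm GUE}(x)=\det(I-K_{\Ai})_{L^2(x,\infty)}$, where $K_{\Ai}(y,y')=\int_0^\infty\Ai(y+s)\Ai(y'+s)\,\d s$.

\begin{theorem}\label{thm:main}
Under \eqref{munucond}--\eqref{thetacond}, for all $c,x\in\R$,
\[\lim_{N\to\infty}\P(\xi_N<x)=F_{\rm GUE}(x).\]
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{V15}, the two terms of \eqref{defp} that contain $c$ are printed with the opposite signs.
This is a misprint, which has no effect for $c=0$.
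Indeed, $\phi/\log q>0$ and particles only move to the right, so the term of order $N^{2/3}$ must increase with $c$.
Both signs are forced by the expansion \eqref{RTaylor} below.
\end{remark}

\section{Finite time formula and proof of the main result}\label{s:finite}

The Fredholm determinant of a kernel on an oriented contour $\Gamma$ is understood as the series
\begin{equation}\label{series}
\det(I+K)_{L^2(\Gamma)}=\sum_{k=0}^\infty\frac1{k!}\int_{\Gamma^k}\det\big(K(w_i,w_j)\big)_{i,j=1}^k\prod_{i=1}^k\frac{\d w_i}{2\pi\I}.
\end{equation}
Circles are positively oriented and vertical lines are oriented upwards.

\begin{theorem}[{\cite[Theorem 1.10]{C15}}]\label{thm:finite}
Let $C_1$ be a sufficiently small circle around $1$ and let $\zeta\in\mathbb C\setminus\R_+$. Then
\[\E\left(\frac1{(\zeta q^{X_N(\tau)+N};q)_\infty}\right)=\det(I+K_\zeta)_{L^2(C_1)},\]
where
\[K_\zeta(w,w')=\frac1{2\pi\I}\int_{\frac12+\I\R}\frac\pi{\sin(-\pi s)}(-\zeta)^s\frac{h(w)}{h(q^sw)}\frac{\d s}{q^sw-w'},\qquad
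h(w)=\frac{(\mu w;q)_\infty^\tau\,(\nu w;q)_\infty^{N-\tau-1}}{(w;q)_\infty^N}.\]
\end{theorem}

From now on $c$ and $x$ are fixed, $\tau=\tau(N,c)$, and
\begin{equation}\label{defzeta}
\eps=(\chi N)^{-1/3},\qquad m=\left\lfloor p(N,c)+N+\frac x{\eps\log q}\right\rfloor,\qquad\zeta=-q^{-m}.
\end{equation}

\begin{theorem}\label{thm:Fredholmconv}
With these choices, $\det(I+K_\zeta)_{L^2(C_1)}\to F_{\rm GUE}(x)$ as $N\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $H(y)=1/(-y;q)_\infty$ decreases continuously from $1$ to $0$ on $[0,\infty)$.
The variable $Y_N=q^{X_N(\tau)+N-m}$ lies between $qe^{(\xi_N-x)/\eps}$ and $e^{(\xi_N-x)/\eps}$.
Hence for every $\delta>0$,
\[H(e^{-\delta/\eps})\,\P(\xi_N<x-\delta)\le\E H(Y_N)\le\P(\xi_N<x+\delta)+H(qe^{\delta/\eps}).\]
By Theorems~\ref{thm:finite} and~\ref{thm:Fredholmconv}, it follows that
\[\limsup_{N\to\infty}\P(\xi_N<x-\delta)\le F_{\rm GUE}(x)\le\liminf_{N\to\infty}\P(\xi_N<x+\delta).\]
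This suffices, because $x$ and $\delta$ are arbitrary and $F_{\rm GUE}$ is continuous.
\end{proof}

\section{Asymptotic analysis}\label{s:analysis}

Let $\alpha=q^\theta$ and consider the two circles
\[\cC=\{w:|w-1|=1-\alpha\},\qquad\cD=\{z:|z|=\alpha\},\]
which touch at $\alpha$.
The largest modulus on $\cC$ is $2-\alpha$, and \eqref{munucond}--\eqref{thetacond} give
\begin{equation}\label{room}
2-\alpha<1/\mu,\qquad2-\alpha<\alpha/q.
\end{equation}
The kernel depends on $N$ only through the function
\[G(z)=\frac{\alpha^mh(\alpha)}{z^mh(z)}.\]
It is analytic in $0<|z|<1/\mu$, and its only zero there is $z=1$.

Write $\ell_a(z)=\log\big((az;q)_\infty/(a\alpha;q)_\infty\big)$ and $b=c\phi'/(2\chi^{2/3})$.
Substituting $\tau$ and $m$ gives $\log G=Nf_0+R_N$ with
\begin{align}
f_0(z)&=\ell_1(z)-\ell_\nu(z)+\kappa\big(\ell_\nu(z)-\ell_\mu(z)\big)-f\log(z/\alpha),\label{deff0}\\
R_N(z)&=cN^{2/3}\big(\ell_\nu(z)-\ell_\mu(z)-\phi\log_q(z/\alpha)\big)+\frac{b^2-x}\eps\log_q(z/\alpha)+r_N(z).\label{defR}
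\end{align}
Here $r_N$ is a linear combination of $\ell_\mu$, $\ell_\nu$ and $\log(z/\alpha)$ whose coefficients are bounded in $N$.
Near $\alpha$ we take the branches which vanish at $\alpha$.
Elsewhere we only use real parts, which are single-valued and continuous for $0<|z|<1/\mu$, $z\ne1$.

By \eqref{defPsi}, the $u$-derivatives of $(\ell_\nu-\ell_\mu)(\alpha q^u)$ and $(\ell_\nu-\ell_1)(\alpha q^u)$ are $\phi$ and $\psi$ evaluated at $\theta+u$.
Definition~\ref{def:constants} therefore yields
\begin{align}
f_0(\alpha q^u)&=\frac\chi3u^3+\O(|u|^4),\label{f0Taylor}\\
R_N(\alpha q^{\eps u})&=bu^2+(b^2-x)u+\O\big(\eps|u|+\eps|u|^3\big).\label{RTaylor}
\end{align}
These hold for $u$, respectively $\eps u$, in a fixed neighbourhood of $0$.
In particular, locally uniformly in $u\in\mathbb C$,
\begin{equation}\label{Glimit}
G(\alpha q^{\eps u})\to e^{P(u)},\qquad P(u)=\frac{u^3}3+bu^2+(b^2-x)u.
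\end{equation}

Theorem~\ref{thm:Fredholmconv} is obtained from the following four propositions, which are proved in Section~\ref{s:prop}.
The first one replaces the line in the definition of $K_\zeta$ by a circle.
For $1<|y|<1/q$, let
\begin{equation}\label{defTheta}
\Theta(y)=\sum_{j\in\Z}\frac{q^jy^j}{1+q^j}=\frac1{y-1}+\frac12+\sum_{j=1}^\infty\frac{q^j}{1+q^j}(y^j-y^{-j}).
\end{equation}
The last sum is analytic in the larger annulus $q<|y|<1/q$.

\begin{proposition}\label{prop:circle}
Let $q<r<1$, and let $\Gamma$ be a circle surrounding $1$ whose closed disc lies in $\mathcal A=\{w:r<|w|<\min(r/q,1/\mu)\}$.
Then $\det(I+K_\zeta)_{L^2(C_1)}=\det(I+K)_{L^2(\Gamma)}$, where
\begin{equation}\label{defK}
K(w,w')=\frac1{2\pi\I}\oint_{|z|=r}\frac{G(z)}{G(w)}\,\frac{\Theta(w/z)}{w'-z}\,\frac{\d z}z.
\end{equation}
\end{proposition}

The second one bounds $G$ on a slightly shrunk copy of $\cD$, and $1/G$ on a slightly dilated copy of $\cC$.

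\begin{proposition}\label{prop:gauss}
There are constants $L>|b|$ and $C$ such that for all large $N$, all $z\in\cD$ and all $w\in\cC$,
\[|G(q^{L\eps}z)|\le Ce^{-|z-\alpha|^2/\eps^2},\qquad|G(q^{-L\eps}w)|^{-1}\le Ce^{-|w-\alpha|^2/\eps^2}.\]
\end{proposition}

\begin{proposition}\label{prop:limit}
For this $L$, we have $\det(I+K_\zeta)_{L^2(C_1)}\to\det(I-K_\infty)_{L^2(-L+\I\R)}$ as $N\to\infty$, where
\[K_\infty(v,v')=\frac1{2\pi\I}\int_{L+\I\R}\frac{e^{P(u)-P(v)}}{(u-v)(u-v')}\,\d u.\]
\end{proposition}

\begin{proposition}\label{prop:airy}
The limit $\det(I-K_\infty)_{L^2(-L+\I\R)}$ equals $F_{\rm GUE}(x)$.
\end{proposition}

\section{Descent contours}\label{s:descent}

We do not need the monotonicity of $\Re f_0$ along the circles, only its sign.

\begin{proposition}\label{prop:descent}
We have $\Re f_0>0$ on $\cC\setminus\{\alpha\}$ and $\Re f_0<0$ on $\cD\setminus\{\alpha\}$.
\end{proposition}

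Put $\lambda_a=a/(1-a\alpha)$, which is increasing in $a\in[0,1]$, and put $\lambda_\infty=-1/\alpha$. Then
\begin{equation}\label{factors}
\frac{1-az}{1-a\alpha}=1-\lambda_a(z-\alpha),\qquad\frac z\alpha=1-\lambda_\infty(z-\alpha).
\end{equation}
Let $J=[0,\lambda_\mu]$.
The first inequality in \eqref{room} says that $\lambda_\mu<\lambda_1/2$.
For a function $g$ of $\lambda$ which is smooth on $J$ and defined at $\lambda_1$ and $\lambda_\infty$, set
\begin{equation}\label{defM}
M[g]=g(\lambda_1)-f\,g(\lambda_\infty)+\sum_{k=0}^\infty\Big(\kappa\big[g(\lambda_{\nu q^k})-g(\lambda_{\mu q^k})\big]+\big[g(\lambda_{q^{k+1}})-g(\lambda_{\nu q^k})\big]\Big).
\end{equation}
Since $\kappa>0$ and $q^{k+1}\le\nu q^k<\mu q^k\le\mu$, we have the sign rule
\begin{equation}\label{rule}
\begin{aligned}
M[g]&>g(\lambda_1)-f\,g(\lambda_\infty)&&\text{if $g$ is strictly decreasing on $J$,}\\
M[g]&<g(\lambda_1)-f\,g(\lambda_\infty)&&\text{if $g$ is strictly increasing on $J$.}
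\end{aligned}
\end{equation}
By \eqref{deff0} and \eqref{factors}, for $z$ near $\alpha$,
\[f_0(z)=M\big[\log(1-\lambda(z-\alpha))\big]=-\sum_{n=1}^\infty M[\lambda^n]\frac{(z-\alpha)^n}n.\]
Comparison with \eqref{f0Taylor} shows that
\begin{equation}\label{moments}
M[\lambda]=M[\lambda^2]=0,\qquad\chi=(\alpha|\log q|)^3M[\lambda^3].
\end{equation}

\begin{lemma}\label{lemma:positive}
The constants $f$ and $\chi$ are positive.
\end{lemma}

\begin{proof}
The polynomial $g(\lambda)=\lambda(\lambda-\lambda_1)$ is non-positive and strictly decreasing on $J$.
Thus $0=M[g]>-f\,g(\lambda_\infty)$, and $g(\lambda_\infty)>0$ gives $f>0$.
The polynomial $(\lambda-\lambda_\infty)g(\lambda)$ is also strictly decreasing on $J$, and it vanishes at $0$, $\lambda_1$ and $\lambda_\infty$.
Hence $M[\lambda^3]=M[(\lambda-\lambda_\infty)g]>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
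Fix $z\ne\alpha$ on one of the circles, and let $Q(\lambda)=|1-\lambda(z-\alpha)|^2$ for $\lambda\in\R$.
This is a strictly convex quadratic polynomial with $Q(0)=1$.
By \eqref{factors} it is positive on $J\cup\{\lambda_1,\lambda_\infty\}$, because $0<|z|<1/\mu$ and $z\ne1$.
By \eqref{moments} we have $M[Q-1]=0$.
So for every $\rho>0$,
\[2\Re f_0(z)=M[\log Q]=M[g_\rho],\qquad g_\rho=\log Q-\frac{Q-1}\rho.\]
We will use that $y\mapsto\log y-(y-1)/\rho$ is strictly increasing on $(0,\rho]$.

\emph{The circle $\cC$.}
Here $Q(\lambda_1)=1=Q(0)$, so $Q$ is strictly decreasing up to $\lambda_1/2$, and $Q\le1$ on $J$.
Take $\rho=1$.
Then $g_1$ is strictly decreasing on $J$, $g_1(\lambda_1)=0$, and $g_1(\lambda_\infty)\le0$ because $\log y\le y-1$.
Since $f>0$, the rule \eqref{rule} gives $M[g_1]>0$.

\emph{The circle $\cD$.}
Here $Q(\lambda_\infty)=1=Q(0)$, so $Q$ is strictly increasing on $[0,\infty)$.
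Take $\rho=\sqrt{Q(\lambda_1)}=|1-z|/(1-\alpha)>1$.
The triangle inequality gives
\[\left|\frac{(2-z)^2}{1-z}\right|=\left|4+\frac{z^2}{1-z}\right|\le4+\frac{\alpha^2}{1-\alpha}=\frac{(2-\alpha)^2}{1-\alpha},\]
that is, $Q(\lambda_{1/2})\le\rho$.
As $\mu\le1/2$, we get $Q\le\rho$ on $J$, so $g_\rho$ is strictly increasing on $J$.
Since $g_\rho(\lambda_\infty)=0$, the rule \eqref{rule} gives
\[M[g_\rho]<g_\rho(\lambda_1)=2\log\rho-2\sinh(\log\rho)<0.\qedhere\]
\end{proof}

\section{Proofs of propositions}\label{s:prop}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Take $C_1$ so small that it lies inside $\Gamma$ and that $q^{1/2}|w|<|w'|$ for $w,w'\in C_1$.
By \eqref{defzeta},
\[K_\zeta(w,w')=\frac1{G(w)}\,\frac1{2\pi\I}\int_{\frac12+\I\R}\frac\pi{\sin\pi s}\,\frac{G(q^sw)}{w'-q^sw}\,\d s.\]
In $0<|z|<|w'|$ we have the Laurent expansion
\[\frac{G(z)}{w'-z}=\sum_{j\in\Z}a_jz^j,\qquad a_j=\frac1{2\pi\I}\oint_{|z|=r}\frac{G(z)}{w'-z}\frac{\d z}{z^{j+1}}.\]
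At $z=q^sw$ it converges uniformly in $s$, so we may integrate term by term with the Mellin inversion formula
\[\frac1{2\pi\I}\int_{\frac12+\I\R}\frac\pi{\sin\pi s}\,y^s\,\d s=\frac y{1+y},\qquad y>0.\]
This gives
\[K_\zeta(w,w')=\frac1{G(w)}\sum_{j\in\Z}\frac{q^j}{1+q^j}\,a_jw^j=K(w,w'),\]
where the second equality uses $1<|w|/r<1/q$.
The kernel $K$ is analytic in each variable on $\mathcal A\setminus\{1\}$.
By Cauchy's theorem, $C_1$ can be replaced by $\Gamma$ in every term of \eqref{series}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let either $\sigma=1$ and $z\in\cD$, or $\sigma=-1$ and $z\in\cC$, and put $\tilde z=q^{\sigma L\eps}z$.
We have to show that
\begin{equation}\label{goal}
\sigma N\Re f_0(\tilde z)+\sigma\Re R_N(\tilde z)+|z-\alpha|^2/\eps^2
\end{equation}
is bounded above, uniformly in $z$ and large $N$.
Below, $\delta$ and $C_*$ do not depend on $L$ or $N$, while $C_L$ may depend on $L$.

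Suppose first that $|z-\alpha|\le\delta$, and write $z=\alpha q^u$ with $u$ near $0$.
Both circles have a vertical tangent at $\alpha$, so $\Re u=\O(|u|^2)$.
Hence by \eqref{f0Taylor}, if $\delta$ and $s\in\R$ are small enough,
\[\frac{\d}{\d s}\Re f_0(\alpha q^{u+s})=\chi\big((s+\Re u)^2-(\Im u)^2\big)+\O(|u+s|^3)\le-\frac\chi2|u|^2+C_*s^2.\]
We integrate over the interval between $0$ and $\sigma L\eps$.
Since $\sigma\Re f_0(z)\le0$ by Proposition~\ref{prop:descent} and $\chi N\eps^3=1$, we obtain
\[\sigma N\Re f_0(\tilde z)\le-\frac L2|u/\eps|^2+C_L.\]
By \eqref{RTaylor}, $R_N(\tilde z)=\O(1+|u/\eps+\sigma L|^2)$, and also $z-\alpha=\O(|u|)$.
After enlarging $C_*$, the other two terms of \eqref{goal} therefore add up to at most $C_*|u/\eps|^2+C_L$.
Fix any $L>\max(2C_*,|b|)$. Then \eqref{goal} is at most $2C_L$.

Suppose now that $|z-\alpha|\ge\delta$.
By Proposition~\ref{prop:descent}, compactness and continuity, $\sigma\Re f_0(\tilde z)$ stays below a negative constant for large $N$.
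The other two terms of \eqref{goal} are $\O(N^{2/3})$ by \eqref{defR}, so \eqref{goal} tends to $-\infty$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Put $\eta=\eps|\log q|$, so that $q^\eps=e^{-\eta}$.
By \eqref{room}, Proposition~\ref{prop:circle} applies for large $N$ with $r=\alpha e^{-L\eta}$ and $\Gamma=e^{L\eta}\cC$.
We parametrize the two circles by
\begin{align*}
z(s)&=\alpha e^{-\eta(L+\I s)},&|s|&\le\pi/\eta,\\
w(t)&=e^{L\eta}\big(1-(1-\alpha)e^{\I\alpha\eta t/(1-\alpha)}\big),&|t|&\le\pi(1-\alpha)/(\alpha\eta).
\end{align*}
The measure $\d z/(2\pi\I z)$ in \eqref{defK} is the uniform probability measure $\eta\,\d s/(2\pi)$.
Hence $\det(I+K)_{L^2(\Gamma)}$ is the Fredholm series on $\R$, with respect to $\d t/(2\pi)$, of the kernel
\begin{equation}\label{rescaled}
K_N(t,t')=\int_\R\frac{G(z(s))}{G(w(t))}\cdot\eta\,\Theta\!\left(\frac{w(t)}{z(s)}\right)\cdot\frac{-\I\dot w(t')}{w(t')-z(s)}\,\frac{\d s}{2\pi}.
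\end{equation}
Here $\dot w=\d w/\d t$, and the integrand is set to $0$ if $s$, $t$ or $t'$ is outside its range.

For fixed $s,t,t'$, let $u=L+\I s$, $v=-L+\I t$ and $v'=-L+\I t'$. Then
\[z(s)=\alpha(1-\eta u)+\O(\eta^2),\qquad w(t)=\alpha(1-\eta v)+\O(\eta^2),\qquad-\I\dot w(t')=-\alpha\eta+\O(\eta^2).\]
By \eqref{Glimit} and \eqref{defTheta}, the three factors in \eqref{rescaled} converge to
\[e^{P(u)-P(v)},\qquad\frac1{u-v},\qquad-\frac1{u-v'}.\]

Next we bound the factors on the whole range of the parameters. We have
\[e^{2L\eta}\le\left|\frac{w(t)}{z(s)}\right|\le e^{2L\eta}\,\frac{2-\alpha}\alpha,\qquad|\dot w(t)|=\alpha\eta e^{L\eta}.\]
The upper bound on $|w/z|$ stays below a constant smaller than $1/q$ by \eqref{room}.
So by \eqref{defTheta} the modulus of the second factor is at most $\eta/(e^{2L\eta}-1)+\O(\eta)$, and that of the third is at most $\eta/(1-e^{-2L\eta})$.
Both are bounded uniformly in $N$.
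The points $e^{L\eta}z(s)\in\cD$ and $e^{-L\eta}w(t)\in\cC$ are at arc distance $\alpha\eta|s|$ and $\alpha\eta|t|$ from $\alpha$, and a chord is at least $2/\pi$ times the shorter arc.
Proposition~\ref{prop:gauss} thus bounds the first factor by $C^2e^{-\gamma(s^2+t^2)}$ with $\gamma=(2\alpha|\log q|/\pi)^2$.

By dominated convergence $K_N(t,t')\to-K_\infty(v,v')$, and moreover $|K_N(t,t')|\le C'e^{-\gamma t^2}$ for a constant $C'$.
Hadamard's inequality gives
\[\left|\det\big(K_N(t_i,t_j)\big)_{i,j=1}^k\right|\le k^{k/2}\prod_{i=1}^kC'e^{-\gamma t_i^2}.\]
The integrals of the right-hand side, divided by $k!$, are summable in $k$.
Dominated convergence therefore applies to the whole Fredholm series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:airy}]
Up to an additive constant, $P(u)=(u+b)^3/3-x(u+b)$.
After translating all variables by $b$, we may assume that $P(u)=u^3/3-xu$ and that the lines are $\Re u=b+L>0$ and $\Re v=b-L<0$.
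Since $1/(u-v')=\int_0^\infty e^{-y(u-v')}\,\d y$, we have $K_\infty(v,v')=\int_0^\infty A(v,y)B(y,v')\,\d y$ with
\[A(v,y)=\frac1{2\pi\I}\int\frac{e^{P(u)-P(v)-yu}}{u-v}\,\d u,\qquad B(y,v)=e^{yv}.\]
The kernel $B$ is bounded, and $A$ decays like a Gaussian in $v$ and exponentially in $y$.
By Fubini's theorem and the Cauchy--Binet formula, the Fredholm series of $AB$ and of $BA$ agree term by term.
Finally, using the same representation for $1/(u-v)$ and the contour integral formula for the Airy function,
\[(BA)(y,y')=\frac1{(2\pi\I)^2}\iint\frac{e^{u^3/3-(x+y')u}}{e^{v^3/3-(x+y)v}}\,\frac{\d u\,\d v}{u-v}=K_{\Ai}(x+y,x+y').\]
Hence $\det(I-BA)_{L^2(0,\infty)}=F_{\rm GUE}(x)$.
\end{proof}

Propositions~\ref{prop:limit} and~\ref{prop:airy} together give Theorem~\ref{thm:Fredholmconv}, and so Theorem~\ref{thm:main} is proved.

\end{document}
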